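\documentclass{amsart}
\usepackage{amssymb,mathtools,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\barE}{\bar{\mathbf{e}}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}

\title{The Excess Growth Rate as the Clock of Universal Portfolios}
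\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The regret of Cover's universal portfolio is classically expressed through the number of trading periods, which diverges as trading becomes frequent. We replace this number by the cumulative excess growth rate $v$ and solve the resulting model-free minimax problem. For every number of assets $n$, every $v\geq\log n$ and every bound on the size of jumps, we determine the minimax regret up to absolute constants. There are three regimes. We find the leading constant in each, and a single strategy is optimal in all of them. For fixed $n$, the regret grows like $\frac{n-1}{2}\log v$ when jumps are bounded. When they are not, it equals $(n-1)\log v+\log\kappa_n+o(1)$ with $\kappa_n$ explicit, so the familiar cost of half a logarithm per parameter doubles. We also answer a question of Hazan and Kale: their variation bound fails without the no-junk-bond assumption, and removing the assumption costs $(n-1)\log\log T$ over $T$ periods.
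\end{abstract}

\maketitle

\section{Introduction}
A rebalanced portfolio earns the average log return of its assets plus a premium, the excess growth rate. Campbell and Wong \cite{CW25} characterize this quantity axiomatically and study its maximization over one period. In their concluding section they ask about many periods, about model uncertainty, and about relations with Cover's universal portfolio \cite{C91}. This paper shows that excess growth is a clock for universal portfolio selection: it determines the worst-case cost of not knowing the best portfolio, however often one trades. In particular, we:
\begin{itemize}
\item find the minimax regret as a function of the excess growth, the number of assets and the size of jumps, uniformly in all three;
\item compute its sharp asymptotics, and show that unbounded jumps double it; and
\item settle a question of Hazan and Kale on regret and quadratic variation.
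\end{itemize}

We first fix the setting. Let $n\geq2$ and $[n]\coloneqq\{1,\dots,n\}$. Let $\Delta_n$ be the unit simplex, with vertices $\be_i$ and barycenter $\barE$, and write $\cC[\by]\coloneqq\by/\sum_iy_i$. A \emph{path} is a finite sequence $\bR(1),\dots,\bR(T)\in(0,\infty)^n$ of gross returns. Its \emph{spread} is $\max_{t,i,j}R_i(t)/R_j(t)$.

\begin{definition}[Cumulative excess growth]
The excess growth rate of $\bpi\in\Delta_n$ in a period with returns $\bR$, and the cumulative excess growth of a path, are
\[
\Gamma(\bpi,\bR)\coloneqq\log\ip{\bpi}{\bR}-\sum_{i=1}^n\pi_i\log R_i,
\qquad
V\coloneqq\max_{\bpi\in\Delta_n}\sum_{t=1}^T\Gamma(\bpi,\bR(t)).
\]
\end{definition}

Thus $V/T$ is the value of the maximization problem in \cite[Section 4]{CW25} under the empirical distribution of the returns. The portfolio rebalanced to constant weights $\bpi$ has wealth $S(\bpi)\coloneqq\prod_t\ip{\bpi}{\bR(t)}$, and we put $S^\star\coloneqq\max_{\bpi}S(\bpi)$. A \emph{strategy} chooses $\bpi(t)\in\Delta_n$ as a function of the returns before period $t$. Its wealth is $W\coloneqq\prod_t\ip{\bpi(t)}{\bR(t)}$ and its \emph{regret} is $\log(S^\star/W)$.

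\begin{definition}[Minimax regret]
Let $v>0$ and $K\in(1,\infty]$. A path, of any length, is admissible if $V\leq v$ and its spread is at most $K$. We define
\[
\cR_n(v,K)\coloneqq\inf_{\text{strategies}}\ \sup_{\text{admissible paths}}\log\frac{S^\star}{W}\geq 0.
\]
\end{definition}

Financially, $e^{\cR_n(v,K)}$ is the capital needed to match the best constant rebalanced portfolio on every admissible path. Neither the horizon nor the trends of the assets are constrained. Since $\log S(\bpi)=\sum_i\pi_i\log S(\be_i)+\sum_t\Gamma(\bpi,\bR(t))$, buying equal amounts of the assets and holding them gives
\begin{equation}\label{eq:hold}
\cR_n(v,K)\leq v+\log n.
\end{equation}
This strategy forgoes the whole premium $v$. The question is how much of it can be recovered without hindsight.

Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ are absolute unless stated otherwise, and $x\ll y$ means $x/y\to0$.

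\subsection{Summary of results and organization}
The answer involves two thresholds,
\[
v_1\coloneqq\bar K\log\frac{en}{\bar K}\quad\text{and}\quad v_2\coloneqq\frac{n^2}{\bar K},\qquad\text{where }\bar K\coloneqq\min\{K,n\}.
\]
They satisfy $\log(en)\leq v_1\leq n\leq v_2$. After preparations in Section \ref{sec:tools}, we prove three minimax theorems in Section \ref{sec:main}.
\begin{itemize}
\item Our main result, Theorem \ref{thm:I}, gives $\cR_n(v,K)$ up to absolute constants for all $n$, $K$ and $v\geq\log n$. Its order is $v$ below $v_1$, then $\sqrt{\bar Kv\log(ev_2/v)}$, and $n\log(ev/v_2)$ above $v_2$. Hence the regret can be made a vanishing fraction of $v$ exactly when $v\gg v_1$. Above $v_2$ we determine the regret up to an additive $O(n)$.
\item Theorem \ref{thm:II} gives the leading constants in the first two regimes. One strategy, which knows neither $v$ nor $K$, is optimal in all three (Corollary \ref{cor:adaptive}).
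\item Theorem \ref{thm:III} gives the constant term for fixed $n$ and unrestricted returns. With two assets, the capital required is asymptotic to $2(e-2)v$.
\end{itemize}

For fixed $n$, the coefficient of $\log v$ is $\frac{n-1}2$ when $K<\infty$ and $n-1$ when $K=\infty$. The reason is that an asset can decline slowly at almost no cost in excess growth, and then jump by a factor $e^\theta$ at a cost of about $\theta$. Weights as small as $e^{-v}$ therefore matter, and the investor must cover about $v$ scales for each asset.

In Section \ref{sec:HK} we apply the same tools to quadratic variation. Section \ref{sec:conclusion} lists what remains open.

\subsection{Universal portfolios and data-dependent regret}
Excess growth goes back to \cite{BF92,FS82}, and the discrete form above to \cite{PW13}. Following \cite{C91,CO96}, Ordentlich and Cover \cite{OC98} identified the minimax regret over $T$ periods with that of universal coding \cite{S87}. For fixed $n$ it is $\frac{n-1}2\log T+O(1)$. In continuous time, growth rates are compared in \cite{CSW19,J92}, and the best portfolio in hindsight is priced in Black--Scholes markets in \cite{G18,OC98}.

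The closest model-free result is due to Hazan and Kale \cite{HK09,HK15}. They bound the regret by a multiple of $n\log(Q+n)$, where $Q$ is the quadratic variation of the returns. They assume a bounded spread (the no-junk-bond assumption), the multiple grows polynomially with the spread, and they ask whether the assumption can be removed. Tsai, Lin and Li \cite{TLL23} took up this question and obtained data-dependent bounds without the assumption, each of order at least $n\log T$. Square-root bounds with a factor $\log n$ appear in \cite{HSSW98,OLL17}. The second-order bound of \cite{OLL17}, stated through returns relative to the learner, is the nearest relative of our upper bound in the middle regime. The Jensen gap of the learner's own weights is used as a clock for prediction with experts in \cite{B26,dR14}. Gaussian coding in high dimension is treated in \cite{M23}, and moving comparators in \cite{ZWZJ26}. We know of no earlier determination of the minimax regret in terms of excess growth.

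Our proofs borrow Maurey's sampling argument \cite{P81}, Shtarkov's normalized maximum likelihood \cite{S87}, and the expansion of wealth into monomials from \cite{CO96}. The integral in Proposition \ref{prop:lower}(i) is the classical parametric complexity of a scale family; see \cite{G07}.

\section{Excess growth rate: estimates and constructions}\label{sec:tools}

\subsection{Basic estimates}
Let
\[
\psi(x)\coloneqq x-1-\log x,\qquad\chi(x)\coloneqq(x-1)^2/\psi(x),\qquad\chi(1)\coloneqq2.
\]
The formula $1/\chi(x)=\int_0^1(1-s)(1+s(x-1))^{-2}\dd s$ shows that $\chi$ is increasing. From $\psi(x)=\int_1^x\frac{s-1}s\dd s$ and $\log x\geq1-1/x$ we get
\begin{equation}\label{eq:psi}
\psi(x)\leq\frac{(x-1)^2}{2\min\{1,x\}}\quad(x>0),\qquad x\leq\chi(x)\leq2x\quad(x\geq1).
\end{equation}
The \emph{returns relative to} $\bq\in\Delta_n$ are $\ba\coloneqq\bR/\ip{\bq}{\bR}$. They satisfy $\ip{\bq}{\ba}=1$, and $a_i\leq K$ if the spread is at most $K<\infty$. Hence
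\begin{equation}\label{eq:var}
\Gamma(\bq,\bR)=\sum_iq_i\psi(a_i),\qquad\sum_iq_i(a_i-1)^2\leq\chi(K)\,\Gamma(\bq,\bR).
\end{equation}
Relative to a maximizer $\bpi$ of $S$, the first-order condition \cite[Theorem 16.2.1]{CT06} reads
\begin{equation}\label{eq:foc}
\sum_t(a_i(t)-1)\leq0,\quad\text{with equality for }i\in\supp(\bpi).
\end{equation}

The next lemma controls the returns of assets with small weights, whatever the spread.

\begin{lemma}[Size of a period]\label{lem:size}
Let $\ba$ be the returns relative to $\bq$, and put $d\coloneqq\sum_i(q_i+\frac1n)|a_i-1|$. Then
\[
\log(1+d^2)\leq292\,\Gamma\big(\tfrac12(\bq+\barE),\bR\big).
\]
In particular, $\sum_t\log(1+d(t)^2)\lesssim V$ on every path.
\end{lemma}
\begin{proof}
Put $\bnu=\frac12(\bq+\barE)$, $\gamma=\Gamma(\bnu,\bR)$ and $b=\ip{\bnu}{\ba}$. Since $\gamma$ is the relative entropy of $\bnu$ with respect to $(\nu_ia_i/b)_i$, Pinsker's inequality gives $\sum_i\nu_i|a_i-b|\leq b\sqrt{2\gamma}$. As $\bq\leq2\bnu$, we also have $|1-b|=|\sum_iq_i(a_i-b)|\leq2b\sqrt{2\gamma}$. Thus
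\[
d=2\sum_i\nu_i|a_i-1|\leq6b\sqrt{2\gamma}.
\]
Jensen's inequality, applied separately to $\bq$ and $\barE$, gives $\sum_i\nu_i\log a_i\leq\frac12\log(2b)$. Therefore $b\leq2e^{2\gamma}$ and $1+d^2\leq1+288\gamma e^{4\gamma}\leq e^{292\gamma}$.
\end{proof}

The sensitivity of $S$ to a proportional change in $q_i$ is measured by
\[
I_i(\bq)\coloneqq q_i^2\sum_t(a_i(t)-1)^2.
\]
Define
\[
\theta(y)\coloneqq\log(1+1/y),\qquad f(y)\coloneqq1+\theta(y)+\frac n{Ky},\qquad y>0,
\]
where the last term is zero if $K=\infty$. The following bound says that information about a small weight is expensive in excess growth.

\begin{lemma}[Information bound]\label{lem:info}
On an admissible path, every $\bq\in\Delta_n$ satisfies $\sum_{i\in\supp(\bq)}I_i(\bq)f(nq_i)\lesssim v$.
\end{lemma}
\begin{proof}
Fix a period and put $p_i=q_i|a_i-1|$. Then $p_i\leq1$ and $\sum_ip_i\leq\min\{2,d\}$. By concavity, $p_i\theta(nq_i)\leq\log(1+p_i/(nq_i))\leq\log(1+d)$. So
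\[
\sum_ip_i^2(1+\theta(nq_i))\leq\min\{2,d\}^2+\min\{2,d\}\log(1+d)\lesssim\log(1+d^2).
\]
Now sum over periods and use Lemma \ref{lem:size}. By \eqref{eq:var}, the last term of $f$ contributes at most $\chi(K)v/K\leq2v$.
\end{proof}

\subsection{Mixtures}
As in \cite{C91}, a probability measure $w$ on $\Delta_n$ defines a strategy with wealth $\int S\,\dd w$, which we call a \emph{mixture}. If a finite measure $\mu$ satisfies $S^\star\leq\int S\,\dd\mu$ on a path, then its normalization has regret at most $\log\mu(\Delta_n)$ there.

\begin{lemma}[Sampling]\label{lem:sampling}
Let $K<\infty$, and let $\hat\bq$ be the empirical distribution of $k$ independent draws from $\bpi$. On an admissible path,
\[
\log S(\bpi)-\bE\log S(\hat\bq)\leq\omega\,\frac{\chi(K)v}{2k},
\]
where $\omega=\omega(k,K)$ is bounded and tends to $1$ as $k/K\to\infty$.
\end{lemma}
\begin{proof}
Fix a period and put $\gamma=\Gamma(\bpi,\bR)$. Let $X_1,\dots,X_k$ be the returns of the sampled assets relative to $\bpi$, and let $\bar X$ be their average. The expected loss in this period is $-\bE\log\bar X=\bE\psi(\bar X)$. By convexity $\psi(\bar X)\leq\frac1k\sum_j\psi(X_j)$, so the loss is at most $\gamma$. This settles $k<4$.

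Otherwise let $2/k\leq\epsilon\leq1/2$. By \eqref{eq:psi} and \eqref{eq:var}, the event $\{\bar X\geq1-\epsilon\}$ contributes at most $\chi(K)\gamma/(2k(1-\epsilon))$. By convexity, symmetry and independence, its complement contributes at most
\[
\bE[\psi(X_1);\bar X<1-\epsilon]\leq\gamma\,\bP\Big(X_2+\dots+X_k<k-1-\frac{\epsilon k}2\Big)\leq\gamma e^{-\epsilon^2k/(8K)}.
\]
The last step is Chernoff's bound, using $\bE e^{-\lambda X_1}\leq e^{-\lambda+\lambda^2K/2}$ for $\lambda\geq0$. Take $\epsilon=1/2$ for boundedness and $\epsilon=(K/k)^{1/4}$ for the limit.
\end{proof}

Let $C_{k,n}\coloneqq\sum_{\bq}\bP_{\bq}(\hat\bq=\bq)$, where $\bq$ runs over the possible empirical distributions and $\bP_{\bq}$ denotes sampling from $\bq$. Its logarithm is the $k$-period minimax regret of \cite{OC98}.

\begin{proposition}[Reduction to $k$ periods]\label{prop:sampling}
For every $k\geq1$ there is a mixture, depending only on $k$ and $n$, whose regret on admissible paths is at most $\omega\chi(K)v/(2k)+\log C_{k,n}$. Moreover,
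\begin{align}
\log C_{k,n}&\leq k\log\frac{e(n+k)}k,\label{eq:C1}\\
\log C_{k,n}&\leq\frac{n-1}2\log\frac kn+O(n)\quad\text{for }k\geq n.\label{eq:C2}
\end{align}
\end{proposition}
\begin{proof}
Give $\bq$ the mass $\bP_{\bq}(\hat\bq=\bq)/C_{k,n}$. Since $\bP_{\bq}(\hat\bq=\bq)\geq\bP_{\bpi}(\hat\bq=\bq)$, the wealth is at least $\bE_{\bpi}S(\hat\bq)/C_{k,n}$ for every $\bpi$. Apply Jensen's inequality and Lemma \ref{lem:sampling}.

Counting the $\binom{n+k-1}k$ terms gives \eqref{eq:C1}. By Stirling's formula, the term with counts $k_1,\dots,k_n$ is at most $e\sqrt k\prod_i(1+k_i)^{-1/2}$. The largest count is at least $k/n$ and the others sum to at most $k$. Hence
\[
C_{k,n}\leq n^{3/2}e^{n+1}\Big(\sum_{j\geq0}(1+j)^{-1/2}e^{-jn/k}\Big)^{n-1},
\]
and the sum is $O(\sqrt{k/n})$ for $k\geq n$.
\end{proof}

For large jumps we need mixtures spread over many scales. Call a continuous $g\colon(0,\infty)\to(0,\infty)$ \emph{regular} if $Z_g\coloneqq\int_0^\infty g(y)\frac{\dd y}y<\infty$ and $g(y')\geq g(y)/9$ whenever $y/2\leq y'\leq3y$. Let $\mu_g^j$ be the product measure on $[0,\infty)^n$ whose $j$th factor is counting measure on $[n]$ and whose other factors are $\delta_0+g(y)\frac{\dd y}y$. The measure $\sum_j\mu_g^j$ has mass $n^2(1+Z_g)^{n-1}$.

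\begin{lemma}[Smoothing]\label{lem:smooth}
Let $g$ be regular and let $q_j$ be a largest coordinate of $\bq\in\Delta_n$. For any non-negative returns with $S(\bq)>0$,
\[
S(\bq)\leq e^{O(n)}\prod_{i\in\supp(\bq)\setminus\{j\}}\frac{\sqrt{1+I_i(\bq)}}{g(nq_i)}\ \int_{\{\by\geq\bq\}}S(\cC[\by])\,\dd\mu_g^j(\by).
\]
\end{lemma}
\begin{proof}
Let $U_i$ be independent and uniform on $[-1,1]$. Put $\epsilon_j=0$, $\epsilon_i=\frac12(1+I_i)^{-1/2}$ for $i\neq j$, and
\[
y_i=cnq_i(1+\epsilon_iU_i),\qquad c=\lceil nq_j\rceil/(nq_j)\in[1,2].
\]
Then $y_j\in[n]$ and $q_i\leq nq_i/2\leq y_i\leq3nq_i$. For $i\in\supp(\bq)\setminus\{j\}$, the density of $y_i$ with respect to $g(y)\frac{\dd y}y$ is at most $14\sqrt{1+I_i}/g(nq_i)$. It therefore suffices to show $\bE S(\cC[\by])\geq e^{-O(n)}S(\bq)$.

Let $s=\sum_iq_i(1+\epsilon_iU_i)\in[\frac12,\frac32]$ and $X_t=\sum_iq_i\epsilon_iU_i(a_i(t)-1)$. Then $\bE s=1$, $\bE X_t=0$ and $\ip{\cC[\by]}{\ba(t)}=1+X_t/s\geq1/3$. By \eqref{eq:psi}, $s\log(1+X_t/s)\geq X_t-3X_t^2$. Jensen's inequality under the probability $s\,\dd\bP$ gives
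\[
\frac{\bE S(\cC[\by])}{S(\bq)}\geq\frac23\exp\Big(-3\sum_t\bE X_t^2\Big)=\frac23\exp\Big(-\sum_i\epsilon_i^2I_i\Big)\geq\frac23e^{-n/4}.\qedhere
\]
\end{proof}

\subsection{Test markets}\label{sec:test}
Consider a random path, stopped at a bounded stopping time, in which every return has conditional mean $1$. Every strategy has $\bE W=1$, so
\begin{equation}\label{eq:price}
e^{\cR_n(v,K)}\geq\bE[S^\star;\text{ the path is admissible}].
\end{equation}

We build such paths from \emph{blocks}. Fix a small $\eta>0$. In a block with parameters $(i,h,N,\bar D)$, all assets other than $i$ return $1$. Independently in each period, asset $i$ returns $1+h$ (a \emph{jump}) with probability $\eta/(h+\eta)$, and $1-\eta$ otherwise. The block ends at the $N$th jump or after $\lfloor\min\{\bar D/\eta,\eta^{-3/2}\}\rfloor$ periods, whichever comes first. Its \emph{decline} $D$ is $\eta$ times the number of periods without a jump.

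The spread is at most $1+h$ for small $\eta$. A jump adds at most
\begin{equation}\label{eq:jump}
\min\{\pi_i\psi(1+h),\ \log(1+h\pi_i)\}
\end{equation}
to $\sum_t\Gamma(\bpi,\bR(t))$. All other periods together add at most $\eta^{-3/2}\psi(1-\eta)$, which tends to $0$ with $\eta$.

As $\eta\downarrow0$, the jumps converge to a Poisson process of rate $1/h$ in the variable $D$, stopped at its $N$th point or at $\bar D$. The block then multiplies $S(\bpi)$ by
\[
(1+h\pi_i)^{\#\text{jumps}}e^{-\pi_iD}.
\]
These factors are bounded and converge uniformly in $\bpi$. So, for boundedly many blocks and a strict margin in $V\leq v$, we may evaluate \eqref{eq:price} in the limit.

Put
\[
c_N\coloneqq\frac{N^Ne^{-N}}{(N-1)!},\qquad N\geq1.
\]
This sequence is increasing, and $\sqrt N/e\leq c_N\leq\sqrt N$. Let $\tau_1,\tau_2,\dots$ be independent $\mathrm{Gamma}(N,1)$ variables, and put $G(N,m)\coloneqq N-\bE\min_{i\leq m}\tau_i$.

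\begin{proposition}[Two lower bounds]\label{prop:lower}
Let $0<h\leq K-1$ and $N\geq1$.
\begin{itemize}
\item[(i)] If $v>N\min\{\psi(1+h),\,n\log(1+h/n)\}$, then
\[
\cR_n(v,K)\geq(n-1)\log\big(c_N\log(1+h/n)\big).
\]
\item[(ii)] If $v>N\psi(1+h)$ and $k,m$ are positive integers with $km\leq n$, then
\[
\cR_n(v,K)\geq h\,G(N,m)-\frac{Nh^2}{2k}.
\]
\end{itemize}
\end{proposition}
\begin{proof}
Run the blocks $(i,h,N,\infty)$ in turn, for $i<n$ in (i) and for $i\leq km$ in (ii). By \eqref{eq:jump} and concavity the path is admissible. Block $i$ contributes the factor $r^Ne^{-(r-1)\tau_i}$, where $r=1+h\pi_i$.

(i) Choose each $\pi_i\in[0,1/n]$ separately and put the remainder in asset $n$. When $N/(1+h/n)\leq\tau_i\leq N$ we can take $r=N/\tau_i$. So each maximized factor has mean at least
\[
\int_{N/(1+h/n)}^N\Big(\frac N\tau\Big)^Ne^{\tau-N}\,\frac{\tau^{N-1}e^{-\tau}}{(N-1)!}\,\dd\tau=c_N\log(1+h/n).
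\]

(ii) Form $k$ groups of $m$ assets, and put weight $1/k$ on the asset with the smallest $\tau_i$ in each group. Use $\log\bE S^\star\geq\bE\log S^\star$ and $\log(1+x)\geq x-x^2/2$.
\end{proof}

\begin{lemma}\label{lem:gamma}
There is $c_*>0$ such that $G(N,m)\geq c_*\sqrt{N\log_2m}$ whenever $N\geq\log_2m\geq1$. If $N\gg\log m\to\infty$, then $G(N,m)\geq(1-o(1))\sqrt{2N\log m}$.
\end{lemma}
\begin{proof}
Let $b=\lfloor\log_2m\rfloor$ and split each $\tau_i$ into $b$ independent gamma parts of shape $N/b\geq1$. Hold a knockout tournament among $2^b$ indices, in which the smaller $j$th part wins in round $j$. Each part of the final winner is distributed as the minimum of two independent copies. Its mean is at most $N/b-c\sqrt{N/b}$ for an absolute $c>0$, by continuity in the shape and the central limit theorem. This proves the first claim.

For the second, fix $\epsilon\in(0,1)$ and put $x=(1-\epsilon)\sqrt{2N\log m}$. The moderate deviation principle \cite[Theorem 3.7.1]{DZ98} gives $\bP(\tau_1\leq N-x)=m^{-(1-\epsilon)^2+o(1)}$. So the minimum is at most $N-x$ with probability tending to $1$, and $G(N,m)\geq(1-o(1))x-\bE|\tau_1-N|$. The last term is at most $\sqrt N$.
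\end{proof}

\section{Minimax theorems}\label{sec:main}

\subsection{The three regimes}

\begin{theorem}[Minimax regret I]\label{thm:I}
For all $n\geq2$, $K\in(1,\infty]$ and $v\geq\log n$,
\begin{equation}\label{eq:order}
\cR_n(v,K)\asymp
\begin{cases}
v,&v\leq v_1,\\
\sqrt{\bar Kv\log(ev_2/v)},&v_1\leq v\leq v_2,\\
n\log(ev/v_2),&v\geq v_2.
\end{cases}
\end{equation}
Moreover, for $v\geq v_2$,
\begin{equation}\label{eq:dense}
\cR_n(v,K)=\frac{n-1}2\log\left(\frac vn\,\min\Big\{\log\Big(1+\frac Kn\Big),\frac vn\Big\}\right)+O(n).
\end{equation}
\end{theorem}

We write $L\coloneqq v/n$ and $J\coloneqq\min\{\log(1+K/n),L\}$, so that the main term in \eqref{eq:dense} is $\frac{n-1}2\log(LJ)$. The main difficulty is the upper bound for $K>n$, because the best portfolio may have many extremely small weights. We first show that these can be thinned out.

\begin{lemma}[Removing small weights]\label{lem:thin}
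Let $v\geq n$. Suppose that $K=\infty$, or that $K>n$ and $\log(1+K/n)\leq L$. On every admissible path there is $\bq\in\Delta_n$ with
\[
\log S(\bq)\geq\log S^\star-O(n),\qquad\sum_{i\in\supp(\bq)}f(nq_i)\lesssim v.
\]
If $K=\infty$, then $\bq$ is obtained from a maximizer of $S$ by setting some coordinates to zero and renormalizing.
\end{lemma}
\begin{proof}
Let $\bpi$ maximize $S$.

\emph{Case 1: $K<\infty$.} Lemma \ref{lem:sampling} with $k=\lceil KL\rceil$ provides a $\bq$ that loses $O(n)$ and whose positive coordinates are at least $1/(2KL)$. For these coordinates, $f(nq_i)\leq1+\log(2L)+\log(1+K/n)+2L\lesssim L$.

\emph{Case 2: $K=\infty$.} Take $\ba(t)$ and $d(t)$ relative to $\bpi$. Call $t$ \emph{large} if $d(t)>1$ and \emph{small} otherwise, and let $M$ be the number of large periods. By Lemma \ref{lem:size},
\begin{equation}\label{eq:split}
M+\sum_{t\text{ large}}\log(2+d(t))+\sum_{t\text{ small}}d(t)^2\lesssim v.
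\end{equation}
For each large $t$, independently draw an asset $\iota_t$ with $\bP(\iota_t=i)=\pi_ia_i(t)$. By Jensen's inequality,
\[
\bE\,\theta(n\pi_{\iota_t})\leq\log\Big(1+\frac1n\sum_ia_i(t)\Big)\leq\log(2+d(t)).
\]
Let $A$ consist of the assets drawn, together with all $i$ such that $n\pi_i\geq1/(4L)$. Then $\bE\sum_{i\in A}\theta(n\pi_i)\lesssim v+n\log(1+4L)\lesssim v$. By Markov's inequality, and since $A$ takes at most $2^n$ values, there is a set $A_0$ with
\[
\sum_{i\in A_0}\theta(n\pi_i)\lesssim v,\qquad\bP(A=A_0)\geq2^{-n-1}.
\]
Let $\bq$ be the renormalized restriction of $\bpi$ to $A_0$. Since $\theta$ is decreasing, $\bq$ satisfies the bound on $f$. The weight removed is $z\leq1/(4L)\leq1/4$.

It remains to compare wealths. For the large periods,
\[
\prod_{t\text{ large}}\ip{\bq}{\ba(t)}\geq\prod_{t\text{ large}}\bP(\iota_t\in A_0)\geq\bP(A=A_0)\geq2^{-n-1}.
\]
For a small period, put
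\[
x_t=\ip{\bq}{\ba(t)}-1=-\frac1{1-z}\sum_{i\notin A_0}\pi_i(a_i(t)-1).
\]
Then $|x_t|\leq d(t)/(3L)\leq1/3$. By \eqref{eq:foc}, $\sum_{t\text{ small}}(a_i(t)-1)\leq\sum_{t\text{ large}}(1-a_i(t))\leq M$ for every $i$. With \eqref{eq:split} we conclude that
\[
\sum_{t\text{ small}}\log(1+x_t)\geq\sum_{t\text{ small}}(x_t-x_t^2)\geq-\frac{zM}{1-z}-O\Big(\frac v{L^2}\Big)\geq-O(n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:I}]
\emph{Step 1: the range $v\leq v_2$.} For real $k\in[1,n]$ put
\[
u(k)=\frac{k^2\log(en/k)}{\min\{K,k\}}.
\]
This function is continuous and increasing, with $u(1)=\log(en)$, $u(\bar K)=v_1$ and $u(n)=v_2$. We claim that
\begin{equation}\label{eq:sparse}
k\log(en/k)\lesssim\cR_n(u(k)/3,K)\leq\cR_n(u(k),K)\lesssim k\log(en/k).
\end{equation}
The upper bound follows from \eqref{eq:hold} if $k\leq K$. Otherwise it follows from Proposition \ref{prop:sampling} with $\lceil k\rceil$ samples and \eqref{eq:C1}.

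For the lower bound, let $k'=\max\{1,\lfloor k/2\rfloor\}$, $m=\lfloor n/k'\rfloor\geq2$ and $\ell=\log_2m\asymp\log(en/k)$. For $\alpha\in(0,1)$ take
\[
h=\min\{K-1,\alpha k'\},\qquad N=\lceil\alpha^2k'^2\ell/h^2\rceil\geq\ell.
\]
Since $1+h\geq\alpha\min\{K,k'\}$, we have $N\psi(1+h)\leq Nh^2/(1+h)\lesssim\alpha u(k)$. Fix an absolute $\alpha<c_*/2$ so small that $N\psi(1+h)<u(k)/3$. Proposition \ref{prop:lower}(ii) and Lemma \ref{lem:gamma} give regret at least $(c_*\alpha-\alpha^2)k'\ell$. This proves \eqref{eq:sparse}.

Now let $v=u(k)$. If $k\leq\bar K$, then $k\log(en/k)=v$. If $k\geq\bar K$, then $k\log(en/k)=\sqrt{\bar Kv\log(en/k)}$ and $n/k\leq v_2/v\leq(n/k)^2$. The remaining values $\log n\leq v\leq u(1)$ are covered because $u(1)/3\leq\log n$. This gives the first two lines of \eqref{eq:order}.

\emph{Step 2: the lower bound in \eqref{eq:dense}.} For $v\geq v_2$ we have
\begin{equation}\label{eq:LJ}
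(\log2)\,v/v_2\leq LJ\leq(v/v_2)^2,
\end{equation}
and $LJ\leq v/v_2$ if $K\leq n$. Since $\cR_n\geq0$, we may assume $v\geq2v_2$. If $K\leq n$, take $h=K-1$ and $N=\lfloor vK/(2h^2)\rfloor\geq1$, so that $N\psi(1+h)\leq v/2$. If $K>n$, define $h$ by $\log(1+h/n)=J/2$ and take $N=\lfloor L/J\rfloor\geq1$. Then $h\leq K/2\leq K-1$ and $Nn\log(1+h/n)\leq v/2$. In both cases $c_N\log(1+h/n)\gtrsim\sqrt{LJ}$, and Proposition \ref{prop:lower}(i) applies.

\emph{Step 3: the upper bound in \eqref{eq:dense}.} If $K\leq n$, use Proposition \ref{prop:sampling} with $k=\lceil KL\rceil\geq n$ and \eqref{eq:C2}.

Let $K>n$. If $\log(1+K/n)>L$, replace $K$ by $\infty$, which enlarges the set of paths and leaves $J$ unchanged. Define
\begin{equation}\label{eq:g}
g(y)=\frac{e^{-\theta(y)/L}}{(1+y)\sqrt{f(y)}}.
\end{equation}
For $y/2\leq y'\leq3y$ we have $\theta(y')\leq\theta(y)+\log2$ and $f(y')\leq2f(y)$, so $g(y')\geq g(y)/9$. Substituting $y=e^{-s}$ for $y\leq1$ gives
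\[
Z_g\leq1+\int_0^\infty\frac{e^{-s/L}\,\dd s}{\sqrt{1+s+(n/K)e^s}}\lesssim\min\big\{\sqrt L,\sqrt{1+\log(K/n)}\big\}\lesssim\sqrt J.
\]
Use the mixture obtained by normalizing $\sum_j\mu_g^j$ and mapping it to $\Delta_n$ by $\cC$. Given an admissible path, take $\bq$ from Lemma \ref{lem:thin} and write $f_i=f(nq_i)$. By Lemma \ref{lem:smooth}, the regret is at most
\[
\frac{n-1}2\log J+\sum_{i\in\supp(\bq)\setminus\{j\}}\Big[\frac12\log\big((1+I_i)f_i\big)+\frac{\theta(nq_i)}L+\log(1+nq_i)\Big]+O(n).
\]
Lemmas \ref{lem:info} and \ref{lem:thin} give
\begin{equation}\label{eq:budget}
\sum_{i\in\supp(\bq)}(1+I_i)f_i\lesssim v.
\end{equation}
There are at most $n-1$ brackets. By concavity their first terms sum to at most $\frac{n-1}2\log L+O(n)$, and their other terms sum to $O(n)$. This proves \eqref{eq:dense}.

Finally, \eqref{eq:sparse} with $k=n$ shows that $\cR_n(v,K)\gtrsim n$ for $v\geq v_2$. Together with \eqref{eq:dense} and \eqref{eq:LJ}, this gives the last line of \eqref{eq:order}.
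\end{proof}

\subsection{Leading constants}
When $v\gg v_2$, formula \eqref{eq:dense} is already sharp to first order. The other two regimes have the following counterparts.

\begin{theorem}[Minimax regret II]\label{thm:II}
Consider any sequence of triples $(n,v,K)$.
\begin{itemize}
\item[(i)] If $\log n\ll v\ll v_1$, then $\cR_n(v,K)\sim v$.
\item[(ii)] If $v_1\ll v\ll v_2$, then
\[
\cR_n(v,K)\sim\sqrt{\frac{(K-1)^2}{K-1-\log K}\ v\,\log\frac{n^2}{Kv}}.
\]
\end{itemize}
\end{theorem}

Part (i) says that, well below $v_1$, no strategy improves on buy-and-hold even by a constant factor.

\begin{proof}
(i) The upper bound is \eqref{eq:hold}. For the lower bound, fix an integer $r\geq6$ and let $k,b$ be positive integers with $1+kr\leq K$ and $kr^b\leq n$. Form $k$ groups of $r^b$ candidate assets, and play $b$ phases against a given strategy.

At the start of a phase, split the candidates of each group into $r$ equal parts. The phase has periods labeled $j=k,\dots,1$, where $j$ is the number of groups not yet served in the phase. Among the $jr$ parts of these groups, pick one on which the strategy has weight at most $1/(jr)$. Its assets return $1+jr$ and all others return $1$. This part becomes the new candidate set of its group, which is now served.

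The strategy's gross return is at most $2$ in each period. The equally weighted portfolio of the $k$ final candidates earns $\prod_{j\leq k}(1+jr/k)\geq(r/e)^k$ in each phase. So the regret is at least $bk\log(r/(2e))$. The parts $A_1,\dots,A_k$ picked in a phase are disjoint, so the phase adds at most
\[
\sum_{j=1}^k\log\Big(1+kr\sum_{i\in A_j}\pi_i\Big)\leq k\log(1+r)
\]
to the excess growth of any $\bpi$. Thus $V\leq bk\log(1+r)$.

The hypotheses force $v\to\infty$ and $\bar K\to\infty$. Put
\[
M=\Big\lfloor\frac v{\log(1+r)}\Big\rfloor,\quad k_0=\Big\lfloor\frac{\bar K}{2r}\Big\rfloor,\quad b=\Big\lceil\frac M{k_0}\Big\rceil,\quad k=\Big\lfloor\frac Mb\Big\rfloor.
\]
Then $k\leq k_0$, $k\to\infty$, $bk\leq M$ and $bk\sim M$. Since $v\ll v_1$, we have $b-1=o(\log(en/\bar K))$, so eventually $kr^b\leq\frac{\bar K}2(en/\bar K)^{1/2}\leq n$. Hence
\[
\liminf\frac{\cR_n(v,K)}v\geq\frac{\log(r/(2e))}{\log(1+r)},
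\]
and we let $r\to\infty$.

(ii) Here $K<n$ eventually. Put $\chi=\chi(K)$ and $\lambda=\frac12\log(v_2/v)\to\infty$. The claim is that $\cR_n(v,K)\sim\sqrt{2\chi v\lambda}$. Since $v\geq K$, we have $\lambda\leq\log(n/K)$, so $K\lambda\leq v_1\ll v$.

For the upper bound take $k=\lceil\sqrt{\chi v/(2\lambda)}\rceil$. Then $k/K\to\infty$ and $\log(n/k)\sim\lambda$. Proposition \ref{prop:sampling} and \eqref{eq:C1} bound the regret by
\[
(1+o(1))\Big(\frac{\chi v}{2k}+k\lambda\Big)\sim\sqrt{2\chi v\lambda}.
\]
For the lower bound take $h=K-1$, $N=\lceil v/\psi(K)\rceil-1$, $k=\lceil\sqrt{Kv}\rceil$ and $m=\lfloor n/k\rfloor$. Then $\log m\sim\lambda$, $N\geq v/K-1\gg\lambda$ and $Nh^2\sim\chi v$. Proposition \ref{prop:lower}(ii) and Lemma \ref{lem:gamma} give regret at least $(1-o(1))\sqrt{2\chi v\lambda}-O(\sqrt{\chi v})$.
\end{proof}

\begin{corollary}[One strategy for all regimes]\label{cor:adaptive}
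There is a mixture, depending only on $n$, whose regret on admissible paths is $O(\cR_n(v,K))$ simultaneously for all $v\geq\log n$ and $K\in(1,\infty]$. Its regret is at most $(1+o(1))\cR_n(v,K)$ in both regimes of Theorem \ref{thm:II}, and when $v\gg v_2$.
\end{corollary}
\begin{proof}
Average the mixtures used above, with the following weights. Buy-and-hold gets a constant weight. The $k$-sample mixture gets weight $\asymp k^{-2}$, and an additional weight $\asymp(1+j)^{-2}$ if $k=2^jn$. The mixture of Step 3 for $v=2^jn$ and $K\in\{ne^{2^i}:0\leq i\leq j\}\cup\{\infty\}$ gets weight $\asymp(1+j)^{-3}$.

A component of weight $w$ has its regret bound increased by $\log(1/w)$. For $v\leq v_1$ this is $O(1)$. For $v_1\leq v\leq v_2$ it is $O(\log(2k))$, against a regret of order at least $k$. For $v\geq v_2$, rounding the parameters up to the listed values costs $O(n)$, and the weight costs $O(1+\log\log(ev/v_2))$.
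\end{proof}

\subsection{Unrestricted returns}
For fixed $n$ and $K=\infty$ we can identify the bounded term in \eqref{eq:dense}. For $\bu\in(0,\infty)^{n-1}$ let
\[
F(\bu)\coloneqq\max\Big\{\prod_{i=1}^{n-1}c_{N_i}:N_i\in\{1,2,\dots\},\ \sum_{i=1}^{n-1}N_iu_i\leq1\Big\},
\]
with $\max\emptyset=0$. Since $F$ vanishes off the unit cube and is at most $\prod_iu_i^{-1/2}$, it is integrable.

\begin{theorem}[Minimax regret III]\label{thm:III}
Fix $n\geq2$ and let $\kappa_n\coloneqq n\int F(\bu)\,\dd\bu$. As $v\to\infty$,
\[
\cR_n(v,\infty)=(n-1)\log v+\log\kappa_n+o(1).
\]
In particular, $\kappa_2=2(e-2)$.
\end{theorem}

The constant describes the hardest markets. One of the $n$ assets carries almost all the weight. Each other asset $i$ has weight about $e^{-u_iv}$ and is revealed by $N_i$ jumps, each of which uses a fraction $u_i$ of the excess growth. The proof is in Appendix \ref{app}.

\section{Quadratic variation}\label{sec:HK}
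We turn to the question of Hazan and Kale. Regret is unchanged when the returns of a period are rescaled, so let $\bR(t)\in[0,1]^n$ with $\max_iR_i(t)=1$. Let $\bar\bR$ be the average of the returns. Denote by $\mathcal H_n(T,Q)$ the minimax regret over such paths of known length $T$ with $\sum_t\|\bR(t)-\bar\bR\|_2^2\leq Q$. No lower bound is placed on the returns.

\begin{theorem}[The price of junk bonds]\label{thm:HK}
For $n\geq2$, $Q\geq n^2$ and $T\geq(nQ)^2$,
\[
\mathcal H_n(T,Q)=\frac{n-1}2\log Q+(n-1)\log\log T+O(n\log n).
\]
\end{theorem}

In particular, no bound in terms of $n$ and $Q$ alone is possible. Excess growth avoids this obstruction because it charges a jump in proportion to its logarithmic size.

\begin{proof}
\emph{Upper bound.} Let $\bpi$ maximize $S$, and write $\bpi\oplus\bR=\cC[(\pi_iR_i)_i]$. By the inequality of arithmetic and geometric means, $\ip{\bpi}{\bar\bR}\geq S(\bpi)^{1/T}\geq S(\barE)^{1/T}\geq1/n$. Therefore
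\[
\|\bpi\oplus\bR(t)-\bpi\oplus\bar\bR\|_1\leq\frac{2\sum_i\pi_i|R_i(t)-\bar R_i|}{\ip{\bpi}{\bar\bR}}\leq2n\|\bR(t)-\bar\bR\|_2.
\]
By \eqref{eq:foc}, the average of the vectors $\bpi\oplus\bR(t)$ is $\bpi$. The average minimizes the sum of squared distances, so
\[
\sum_iI_i(\bpi)=\sum_t\|\bpi\oplus\bR(t)-\bpi\|_2^2\leq4n^2Q.
\]

Obtain $\bq$ from $\bpi$ by deleting the coordinates below $1/(2nT)$ and renormalizing. Let $z$ and $z_t$ be the masses of $\bpi$ and $\bpi\oplus\bR(t)$ on the deleted set. Then $\sum_tz_t=Tz\leq1/2$, so $S(\bq)\geq S^\star\prod_t(1-z_t)\geq S^\star/2$. Also $\|\bq-\bpi\|_1=2z$ and $\|\bq\oplus\bR(t)-\bpi\oplus\bR(t)\|_1=2z_t$. The triangle inequality gives $(\sum_iI_i(\bq))^{1/2}\leq2n\sqrt Q+2$.

Now apply Lemma \ref{lem:smooth} with the regular function $g(y)=(1+y)^{-1}(1+1/(Ty))^{-1}$. It has $Z_g\lesssim\log T$, and $1/g(nq_i)\leq3(1+nq_i)$ on $\supp(\bq)$. The upper bound follows.

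\emph{Lower bound.} Put $N=\lfloor Q/n^2\rfloor$ and $h=\sqrt{T/(2nN)}$, so that $h/n\geq T^{1/4}/\sqrt2\geq2$. We use the blocks of Section \ref{sec:test} with the fixed value $\eta=1/h$, for which the jump probability is $\rho=1/(1+h^2)$. For each $i<n$ run a block until its $N$th jump or for $\lfloor N/\rho\rfloor\leq2Nh^2$ periods, whichever comes first. Pad the path to length $T$ with returns $\mathbf 1=(1,\dots,1)$. After rescaling each period to have largest return $1$, a block adds at most $N(n-1)+2N$ to $\sum_t\|\bR(t)-\mathbf 1\|_2^2$. So the variation is at most $n^2N\leq Q$, and the argument for \eqref{eq:price} applies.

The probability that block $i$ has its $N$th jump in period $M$, times its factor in $S(\bpi)$, equals
\[
\binom{M-1}{N-1}r^N(1-r)^{M-N},\qquad r=\rho(1+h\pi_i).
\]
For $N/(\rho(1+h/n))\leq M\leq N/\rho$ we can choose $\pi_i\in[0,1/n]$ with $r=N/M$. Let $\sigma_k=k!\,e^k/k^k$ and $\sigma_0=1$, an increasing sequence. The expression then equals
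\[
\frac NM\,\frac{\sigma_M}{\sigma_N\sigma_{M-N}}\geq\frac{c_N}M.
\]
Its sum over these $M$ is at least $c_N\log((1+h/n)/2)\gtrsim n^{-1}\sqrt Q\log T$. Multiplying over the $n-1$ independent blocks completes the proof.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
Our results complement the axiomatic characterizations in \cite{CW25} with an operational meaning: excess growth, together with the number of assets and the spread, determines the worst-case cost of learning how to rebalance. Several questions remain.
\begin{enumerate}
\item[1.] We have not determined $\cR_n(v,K)$ for $v<\log n$, where it is at most $2\log n$. The leading constants at the transitions $v\asymp v_1$ and $v\asymp v_2$ are also unknown.
\item[2.] Our mixtures are explicit, but we make no claim about the cost of computing them. Can an efficient algorithm attain \eqref{eq:order}?
\item[3.] Our model has no transaction costs. With them, small oscillations cannot be harvested, and the appropriate clock should presumably count only the larger ones.
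\end{enumerate}

\appendix
\section{Proof of Theorem \ref{thm:III}}\label{app}
Put $m=n-1$. In this appendix, implied constants may depend on $n$, and limits are taken as $v\to\infty$.

\subsection{Lower bound}
Fix an integer $B$ and let $h_\ell=e^{\ell v/B}$ for $0\leq\ell\leq B$. We construct a test market in three stages.
\begin{enumerate}
\item[1.] In the first period, a uniformly chosen asset $j$ returns $nv/(v+n-1)$ and the others return $n/(v+n-1)$.
\item[2.] For each $i\neq j$, run the blocks $(i,h_\ell,1,h_\ell/v)$ for $\ell=1,\dots,B$ until a jump occurs, say at level $\ell_i$. Stop if some asset has no jump, or if $F((\ell_i/B)_i)=0$.
\item[3.] Choose $(N_i)$ attaining $F((\ell_i/B)_i)$, and run the blocks $(i,h_{\ell_i},N_i-1,\infty)$. A block with $N_i=1$ is empty.
\end{enumerate}
The first period has excess growth at most $\log v$. By \eqref{eq:jump}, paths that reach stage 3 have $V<v'\coloneqq v+\log v+B+1$.

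Fix $j$ and levels $(\ell_i)$ with $F((\ell_i/B)_i)>0$. Consider one asset $i\neq j$, and write $\ell=\ell_i$, $h=h_\ell$ and $N=N_i$. With probability $1-o(1)$ it has no jump below level $\ell$. Let $x$ be its decline at level $\ell$ in stages 2 and 3 together, and restrict to the event $vh_{\ell-1}\leq x\leq h/v$. On this range $x/h$ has the $\mathrm{Gamma}(N,1)$ density, and the total decline of the asset is $D=(1+o(1))x$. Choose $\pi_i=N/D\leq B/v$. The factor of this asset in $S(\bpi)$ is then at least $(hN/(eD))^N$. Its expectation on the event is at least
\[
(1-o(1))\int_{vh_{\ell-1}}^{h/v}\frac{(x/h)^Ne^{-x/h}}{(N-1)!}\Big(\frac{hN}{ex}\Big)^N\frac{\dd x}x=(1-o(1))\,c_N\frac vB.
\]
Since $\pi_j\to1$, the first period contributes a factor $(1-o(1))n$. Multiply over the assets, sum over the levels and average over $j$. By \eqref{eq:price},
\[
e^{\cR_n(v',\infty)}\geq(1-o(1))\,nv^m\,B^{-m}\sum_{\boldsymbol\ell\in[B]^m}F(\boldsymbol\ell/B).
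\]
We have $v'\sim v$, and $F$ is continuous almost everywhere. Letting $B\to\infty$, Fatou's lemma gives $\liminf v^{-m}e^{\cR_n(v,\infty)}\geq\kappa_n$.

\subsection{Upper bound}
Fix $\delta\in(0,1)$. On an admissible path, let $\bpi$ maximize $S$ and let $\bq$ be given by Lemma \ref{lem:thin}. We distinguish three cases. In each we find a measure $\mu$, independent of the path, with $S^\star\leq\int S\,\dd\mu$. The sum of the three masses then bounds $e^{\cR_n(v,\infty)}$.

In the first two cases we use Lemma \ref{lem:smooth} with $g$ from \eqref{eq:g}. Here $Z_g=O(\sqrt v)$, and by \eqref{eq:budget} each factor $\sqrt{1+I_i}/g(nq_i)$ is $O(\sqrt v)$.

\emph{Case 1: $\bq$ has a zero coordinate.} There are at most $m-1$ such factors. So a multiple of $\sum_j\mu_g^j$ of mass $O(v^{m-1/2})$ suffices.

\emph{Case 2: $\bq=\bpi$ and two of its coordinates exceed $e^{-\delta v}$.} We may restrict $\mu_g^j$ to the set where $y_i\geq e^{-\delta v}$ for some $i\neq j$. Since $\int_{e^{-\delta v}}^\infty g(y)\frac{\dd y}y=O(\sqrt{\delta v})$ for large $v$, a mass $O(\sqrt\delta\,v^m)$ suffices. The implied constant does not depend on $\delta$.

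\emph{Case 3: there is $j$ such that $\pi_i\leq e^{-\delta v}$ for all $i\neq j$.} In this case constants may depend on $\delta$. Rescale so that $R_j(t)=1$. Describe portfolios by their weights $\bx=(x_i)_{i\neq j}$, and take inner products with $\bx$ over $i\neq j$.

\emph{Step 1: linearization.} Let $R^+(t)=\max_iR_i(t)$. Call $t$ large if $R^+(t)>e^{\delta v/2}$ and small otherwise. For $\bnu=(1-\frac1v)\be_j+\frac1v\barE$,
\[
\Gamma(\bnu,\bR(t))\geq(1-1/v)\log R^+(t)-\log(nv).
\]
So for large $v$ the number $M$ of large periods is at most $3/\delta$, and
\begin{equation}\label{eq:large}
\sum_{t\text{ large}}\log R^+(t)\leq v+O(\log v).
\end{equation}
In a small period, the quantity $d(t)$ relative to $\be_j$ is at most $e^{\delta v/2}$. Since $d^2\leq(1+d^2)\log(1+d^2)$, Lemma \ref{lem:size} gives $\sum_{t\text{ small}}d(t)^2=O(ve^{\delta v})$. On the box $[0,ve^{-\delta v}]^m$ we therefore have $\sum_{t\text{ small}}\ip{\bx}{\bR(t)-\mathbf 1}^2=O(v^3e^{-\delta v})$. Uniformly on this box,
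\[
S(\bx)=(1+o(1))\tilde S(\bx),\qquad\tilde S(\bx)\coloneqq e^{-\ip{\bb}{\bx}}\prod_{t\text{ large}}\big(1+\ip{\bx}{\bR(t)}\big),
\]
where $b_i=\sum_{t\text{ small}}(1-R_i(t))$. Let $\bx^*$ maximize $\tilde S$ on the smaller box $[0,e^{-\delta v}]^m$, so that $S^\star\leq(1+o(1))\tilde S(\bx^*)$. If $x_i^*>0$, then $\partial_i\log\tilde S(\bx^*)\geq0$, which gives $b_ix_i^*\leq M$.

\emph{Step 2: expansion.} Expand the product in $\tilde S$ into positive multiples of $\prod_ix_i^{N_i}e^{-b_ix_i}$. Discard every term that uses a factor $x_iR_i(t)$ with $x_i^*R_i(t)<1/v$. The discarded terms make up a fraction at most $Mm/v$ of $\tilde S(\bx^*)$. By \eqref{eq:large}, each remaining term satisfies
\begin{equation}\label{eq:constraint}
\sum_{i:N_i\geq1}N_i\log(1/x_i^*)\leq v+O(\log v).
\end{equation}

We bound such a term one coordinate at a time. If $N_i=0$, then $e^{-b_ix_i^*}$ is at most the sum of the values of $e^{-b_ix}$ at $x=0$ and $x=e^{-\delta v}$. If $N=N_i\geq1$, we claim that
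\begin{equation}\label{eq:local}
(x_i^*)^Ne^{-b_ix_i^*}\leq(1+o(1))\,c_N\int_{x_i^*/v}^{vx_i^*}x^Ne^{-b_ix}\frac{\dd x}x.
\end{equation}
Indeed, let $\beta=b_ix_i^*\leq M$ and substitute $x=x_i^*s$. If $\beta\geq v^{-1/2}$, then
\[
\int_{1/v}^vs^{N-1}e^{-\beta s}\dd s=(1-o(1))\frac{(N-1)!}{\beta^N},
\]
and \eqref{eq:local} follows from $\beta^Ne^{-\beta}\leq N^Ne^{-N}$. If $\beta<v^{-1/2}$, the range $1\leq s\leq\sqrt v$ alone contributes at least $e^{-\beta}(\sqrt v-1)/e$, which is more than enough.

\emph{Step 3: the measure.} Put $u_i=\log(1/x_i)/((1+\delta)v)$. For large $v$, \eqref{eq:constraint} shows that $u_i>0$ and $\sum_iN_iu_i\leq1$ throughout the ranges of integration in \eqref{eq:local}. If all $N_i\geq1$, then $\prod_ic_{N_i}\leq F(\bu)$ there. So the value of the term at $\bx^*$ is at most $1+o(1)$ times its integral against $F(\bu)\prod_i\frac{\dd x_i}{x_i}$ over $[0,ve^{-\delta v}]^m$. This measure has mass at most $(1+\delta)^mv^m\int F$.

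If some $N_i=0$, we use the two atoms in those coordinates. In the others we use a bounded multiple of $\frac{\dd x_i}{x_i}$, on the part of the box where $u_i\leq1$. These measures have total mass $O(v^{m-1})$. None of the measures depends on the path, so summing over the terms gives $S^\star\leq(1+o(1))\int S\,\dd\mu$, where $\mu$ is their sum.

Adding up over the $n$ choices of $j$ and the three cases,
\[
\limsup v^{-m}e^{\cR_n(v,\infty)}\leq(1+\delta)^m\kappa_n+O(\sqrt\delta).
\]
Letting $\delta\downarrow0$ proves the upper bound.

\subsection{Two assets}
Since $c_N$ is increasing, $F(u)=c_{\lfloor1/u\rfloor}$ for $u\leq1$. Hence
\[
\int F=\sum_{N\geq1}\frac{c_N}{N(N+1)}=\sum_{N\geq1}\frac{N^Ne^{-N}}{(N+1)!}.
\]
For $0\leq z\leq1/e$, let $w\in[0,1]$ solve $w=ze^w$. Lagrange inversion gives $1-e^{-w}=z+\sum_{N\geq1}N^Nz^{N+1}/(N+1)!$. At $z=1/e$ we have $w=1$, so the sum above equals $e-2$. \qed

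\end{document}
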